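\documentclass[aps]{revtex4}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newenvironment{proof}{\par\noindent{\it Proof.}\ }{\hfill$\square$\par\medskip}

\begin{document}
\title{A Naked Vacuum Singularity that is Quantum Mechanically Regular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct static solutions of the four-dimensional vacuum Einstein equations which have a naked curvature singularity and yet are nonsingular in the sense of Horowitz and Marolf. They describe infinitely many black holes of finite total mass, in equilibrium without struts and accumulating at one point. Light reaches this point in finite time, and the Kretschmann scalar is unbounded along every ray that does so. Nevertheless the spatial Klein-Gordon operator and the Dirac Hamiltonian, for every mass, and the Maxwell operator are all essentially self-adjoint. Far from the axis the solutions approach a conical spacetime whose deficit angle may be chosen arbitrarily small. We also give an asymptotically flat example for the scalar field in Einstein-Maxwell theory.
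\end{abstract}

\maketitle
{\small\hspace{1.6cm}{\it keywords:} quantum singularities, Weyl solutions, self-adjointness}

\section{Introduction}

A spacetime is classically singular when it contains incomplete geodesics \cite{HE}. If light can travel to the singularity and back, initial data no longer determine the motion of classical particles. Waves may behave better. Building on work of Wald \cite{Wald}, Horowitz and Marolf \cite{HM} called a static spacetime quantum mechanically nonsingular if its spatial wave operator has only one self-adjoint extension. A wave packet then evolves without any boundary condition at the singularity.

The review of Pitelli and Letelier \cite{PL} applies this test to several spacetimes. The global monopole and the cosmic string stay singular, while the spherical metrics with area radius $r^p$ become regular for $p\geq3/2$. Extreme dilatonic black holes with coupling $1<a^2\leq3$ become regular too \cite{HM}. These regular examples are supported by matter.

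In four-dimensional vacuum the results have been negative. The Schwarzschild solution of negative mass is quantum singular \cite{HM}. So are the cosmic string \cite{HKA} and every classically singular Levi-Civita spacetime \cite{KHW}. The same holds for spherical power-law singularities obeying the strict dominant energy condition \cite{BFW}. Negative mass Schwarzschild does become regular if $L^2$ is replaced by a Sobolev space \cite{IH}, but that is a different criterion. A recent study of the Curzon metric \cite{Curzon} uses probes sent along selected directions, whereas we are concerned with the full operator. We know of no four-dimensional vacuum naked singularity that has been shown to pass the original test.

Here we construct such singularities (Theorem \ref{main}). They pass the test simultaneously for spins $0$, $\frac12$ and $1$. Horowitz and Marolf ended their paper by asking for results on higher spins, remarking that a singular background which is regular for many fields need not threaten cosmic censorship. Our examples show that such backgrounds exist in general relativity with no matter at all.

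The solutions belong to the class of collinear black holes of Bach and Weyl \cite{BW} and Israel and Khan \cite{IK}. Finitely many of these holes need struts or strings to stay apart, and such conical lines are themselves quantum singular. Myers \cite{Myers} and Korotkin and Nicolai \cite{KN} removed the struts by using an infinite periodic array (see also \cite{RP}). We also use infinitely many holes, but our array is not periodic. On one side of a point $O$ the masses decrease geometrically, which produces a strong redshift. A dense chain of very light holes on the other side holds them in place.

Section 2 collects the analytic tools and the properties of Weyl solutions that we need. Section 3 introduces the three operators and states the theorem. Section 4 contains the construction and the study of each field, and Section 5 discusses the scope of the result.

\section{Mathematical Framework}

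We use the following standard criterion (\cite{RS}, Sec.~X.1 and Theorem X.26).

\begin{theorem}\label{crit}
A densely defined symmetric operator $B$ is essentially self-adjoint if and only if $\ker(B^*-i)=\ker(B^*+i)=0$. If $B\geq0$, this is equivalent to $\ker(B^*+1)=0$.
\end{theorem}

Throughout, $(\rho,z,\phi)$ are cylindrical coordinates on $\mathbb R^3$, $r$ is the distance to the origin $O$, and $\vartheta$ is the polar angle. The symbols $\nabla$, $\Delta$ and $d^3x$ refer to the flat metric. Recall that if $\Delta f=Pf$ with $P\geq0$, then $|f|$ is subharmonic. We fix a smooth function $\eta$ with values in $[0,1]$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$.

The next lemma is a weighted form of the usual cutoff argument for removable singularities \cite{HP}.

\begin{lemma}\label{remove}
Let $\Omega$ be a ball, let $N$ be its centre or a diameter, and let $d$ be the distance to $N$. Let $W$ be a function with $W^2\geq c/d$ in the first case and $W^2\geq c/d^2$ in the second, where $c>0$. If $v\geq0$ is subharmonic in $\Omega\setminus N$ and $\int_\Omega W^2v^2d^3x<\infty$, then $\Delta v\geq0$ in $\Omega$ as a distribution.
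\end{lemma}

\begin{proof}
For $0\leq\varphi\in C_0^\infty(\Omega)$ we have $\int v\,\Delta[\varphi\,\eta(d/\epsilon)]\geq0$. Put $N_\epsilon=\Omega\cap\{d\leq2\epsilon\}$. The terms in which $\eta$ is differentiated are bounded by
\[
C\epsilon^{-2}\int_{N_\epsilon}v\leq C\epsilon^{-2}\Big(\int_{N_\epsilon}W^{-2}\Big)^{1/2}\Big(\int_{N_\epsilon}W^2v^2\Big)^{1/2}.
\]
In both cases $\int_{N_\epsilon}W^{-2}=O(\epsilon^4)$, and the last factor tends to zero. Hence $\int v\Delta\varphi\geq0$.
\end{proof}

The Weyl metric
\begin{equation}\label{weyl}
ds^2=-e^{2U}dt^2+e^{-2U}\left[e^{2k}(d\rho^2+dz^2)+\rho^2d\phi^2\right],
\end{equation}
with $U$ and $k$ independent of $t$ and $\phi$, is a vacuum solution when
\begin{equation}\label{einstein}
\Delta U=0,\qquad k_\rho=\rho(U_\rho^2-U_z^2),\qquad k_z=2\rho U_\rho U_z .
\end{equation}
We identify a real number $a$ with the point $z=a$ of the axis. Let $r_a$ be its distance from the field point $x$, and let $\theta_{ab}$ be the angle which $a$ and $b$ subtend at $x$. For a set $S\subset\mathbb R$ of finite length define
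\begin{equation}
U_S=-\frac12\int_S\frac{da}{r_a},\qquad K_S=-\frac14\int_S\int_S\kappa\,da\,db,\qquad \kappa=\frac{1-\cos\theta_{ab}}{(a-b)^2},
\end{equation}
and define the {\bf tension} at a point $z$ of the axis by
\begin{equation}
\tau_S(z)=\iint_{a,b\in S,\ a<z<b}\frac{da\,db}{(b-a)^2}.
\end{equation}

\begin{lemma}\label{rods}
Outside the closure of $S$ the following hold.
\begin{itemize}
\item[(a)] $U_S$ and $K_S$ are smooth and solve (\ref{einstein}). On the axis, $K_S=-\tau_S$.
\item[(b)] $U_S\leq K_S\leq0$.
\item[(c)] If $S\subset[a,b]$, then $e^{K_S}\geq\cos(\theta_{ab}/2)$. One endpoint may be infinite.
\item[(d)] If $S'$ and $S''$ are the parts of $S$ below and above $z_0$, then $K_S\geq K_{S'}+K_{S''}-\tau_S(z_0)$.
\end{itemize}
\end{lemma}

\begin{proof}
The law of cosines gives
\[
\kappa=\frac1{2r_ar_b}\Big[1-\Big(\frac{a+b-2z}{r_a+r_b}\Big)^2\Big],
\]
which shows smoothness. Let $\partial=\frac12(\partial_z-i\partial_\rho)$. Differentiation gives $\partial\kappa=-2i\rho\,\partial r_a^{-1}\,\partial r_b^{-1}$, so $\partial K_S=2i\rho(\partial U_S)^2$. This is the equation for $k$ in (\ref{einstein}). On the axis, $\theta_{ab}=\pi$ if $z$ separates $a$ from $b$, and $\theta_{ab}=0$ otherwise. This proves (a).

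Next, $r_a\kappa=\partial_b[(r_b-r_a)/(b-a)]$, so $\int_{\mathbb R}\kappa\,db=2/r_a$. Since $\kappa\geq0$, (b) follows. The identity $\kappa=\partial_a\partial_b\log\cos^2(\theta_{ab}/2)$ gives the Schwarzschild value $K_{[a,b]}=\log\cos(\theta_{ab}/2)$, and $K_S$ decreases as $S$ grows. This proves (c). For (d), use $\kappa\leq2/(a-b)^2$ in the cross terms.
\end{proof}

Suppose now that $S$ is a union of disjoint closed intervals, called rods. The open intervals between consecutive rods are called gaps. The tension is constant on each gap.

\begin{definition}
The rods are in {\bf equilibrium} with tension $T$ if $\tau_S=T$ on every gap.
\end{definition}

For an equilibrium we take
\begin{equation}\label{Uk}
U=U_S,\qquad k=K_S+T.
\end{equation}
Then $k=0$ on every gap, so the metric is smooth across the axis there.

Let $I=[a,b]$ be a rod with a gap on each side. The tensions of these two gaps differ by $2[U_{S\setminus I}(a)-U_{S\setminus I}(b)]$. In equilibrium, therefore, $U-U_I$ is harmonic near $I$ and takes the same value at both ends. Geroch and Hartle \cite{GH} showed that under these conditions, with $k=0$ on the adjacent axis, the metric extends smoothly through a nondegenerate Killing horizon at $I$. Its Komar mass is $(b-a)/2$.

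\section{Quantum singularities}

Consider a static metric $-V^2dt^2+h$ on $\mathbb R\times\Sigma$. Light rays project to geodesics of the optical metric $\hat h=V^{-2}h$, with $t$ as arc length. For (\ref{weyl}) we have $V=e^U$ and
\begin{equation}
\hat h=W^2(d\rho^2+dz^2)+R^2d\phi^2,\qquad W=e^{k-2U},\qquad R=\rho e^{-2U}.
\end{equation}

The Klein-Gordon equation of mass $M$ is $\partial_t^2u=-Au$, where
\begin{equation}\label{KG}
A=-W^{-2}\Big(\partial_\rho^2+\frac1\rho\partial_\rho+\partial_z^2+\frac{e^{2k}}{\rho^2}\partial_\phi^2\Big)+M^2e^{2U}.
\end{equation}
This operator is symmetric and nonnegative for the measure $V^{-1}d{\rm vol}_h=W^2d^3x$, which is the one used in \cite{HM,PL}.

After the spinor is multiplied by $V^{3/2}$, the Dirac Hamiltonian becomes ${\rm diag}(D,-D)+MV\gamma^0$ on $L^2(\Sigma,\hat h)$. Here $D$ is the Dirac operator of $\hat h$ on two-component spinors.

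By conformal invariance, Maxwell's equations for the one-form $F=E+iB$ are $i\partial_tF=*dF$ and $d{*F}=0$, where $*$ is the Hodge operator of $\hat h$. The fields of finite energy are those in $L^2(\Sigma,\hat h)$. We call $*d$ the Maxwell operator.

Each operator is first defined on smooth fields of compact support in $\Sigma$. The spacetime is {\bf quantum mechanically nonsingular} for a field if the corresponding operator is essentially self-adjoint.

\begin{theorem}\label{main}
For every $\beta\in(0,1)$ there is a smooth vacuum solution (\ref{weyl}) on $\mathbb R\times\Sigma$, where $\Sigma=\mathbb R^3\setminus(S\cup\{O\})$ and $S$ is a countable union of rods, with the following properties.
\begin{itemize}
\item[(a)] There are no conical singularities, every rod is a regular nondegenerate horizon, and the total mass is finite. As $\rho\to\infty$ the metric tends to a flat cone of angle $2\pi\beta$.
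\item[(b)] The point $O$ is a naked curvature singularity. From every event, future and past directed null geodesics reach $O$ in finite time $t$ and finite affine parameter. The Kretschmann scalar is unbounded along every null geodesic that reaches $O$ in finite time. The spacetime is not globally hyperbolic.
\item[(c)] The spacetime is quantum mechanically nonsingular for Klein-Gordon and Dirac fields of every mass $M\geq0$, and for the Maxwell field.
\end{itemize}
\end{theorem}

\section{Study of wave packets in a singular vacuum spacetime}

Put $T=-\log\beta>0$. The letters $c$ and $C$ denote positive constants that depend only on $T$, unless they occur in a local estimate near a given horizon.

\subsection{Black holes in equilibrium}

We prescribe the lengths of the rods and solve for the gaps. Set
\[
q=\Big(2+\frac4{e^{T/2}-1}\Big)^{-2}<\frac14,
\]
and let $J$ be a large integer. A {\it block of index $j$} consists of $2^j$ consecutive rods of equal length. Its {\it weight} is the sum of their lengths. From left to right we place:
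\begin{itemize}
\item an outer chain, with blocks $j=\dots,2,1$ of weights $J^{-2}j^{-3/2}$;
\item an inner chain, with blocks $j=J,J+1,\dots$ of weights $j^{-3}$;
\item the point $O$;
\item rods $\dots,I_2,I_1,I_0$, where $I_n=[a_n,b_n]$ has length $q^n$;
\item a second outer chain, with blocks $j=1,2,\dots$ of weights $J^{-2}j^{-3/2}$.
\end{itemize}
The total length $\mathcal L$ of the rods is finite, and bounded independently of $J$.

\begin{proposition}\label{equil}
For $J$ large enough, these rods can be placed in equilibrium with tension $T$. They accumulate at $O$ from both sides and at no other point, and the outer chains are unbounded. Moreover
\begin{equation}\label{sigma}
\sigma:=\int_{S\cap(-\infty,0)}\frac{da}{|a|}\leq\frac T2,
\end{equation}
\begin{equation}\label{heavy}
q^{n+1}\leq a_n\leq q^{n+1/2},\qquad a_n-b_{n+1}\geq\tfrac12e^{-T}q^{n+1}.
\end{equation}
\end{proposition}

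\begin{proof}
{\it Step 1: finite systems.} For $N>J$ keep only the blocks with $j\leq N$ and the rods $I_0,\dots,I_N$. Put $a_N=0$, and let the inner chain end at $-N^{-3/2}$. We call all gaps except $(-N^{-3/2},0)$ free. As a function of their lengths $g_i\geq0$, minimize
\[
\sum_{I<I'}\int_I\int_{I'}\frac{db\,da}{b-a}+T\sum_ig_i,
\]
where the first sum is over pairs of distinct rods. This function is continuous and tends to infinity with $\sum g_i$, so it has a minimum. Its derivative in $g_i$ is $T-\tau_i$, where $\tau_i$ is the tension of that gap. Since $\tau_i\to\infty$ as $g_i\to0$, all free gaps are open at the minimum and have tension $T$. The estimates in Steps 2--5 are uniform in $N$.

{\it Step 2: one gap.} Let $g$ be the length of a free gap, and $l$ the length of the shorter adjacent rod. Then
\[
T\geq\int_0^l\int_0^l\frac{ds\,ds'}{(g+s+s')^2}=\log\frac{(g+l)^2}{g(g+2l)}\geq\log\frac l{2g},
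\]
so that
\begin{equation}\label{lower}
g\geq\tfrac12e^{-T}l.
\end{equation}
On the other hand, consider any rods of total length $\ell$ on one side of the gap. Their contribution to its tension is at most
\begin{equation}\label{upper}
\int_0^\ell\frac{ds}{g+s}=\log(1+\ell/g).
\end{equation}
In particular $g\leq\mathcal L/(e^T-1)$.

Now take any family of free gaps, of total length $\Lambda$, and let $\gamma(a,b)$ be the total length of those lying between $a$ and $b$. Multiplying each equation $\tau_i=T$ by $g_i$ and summing gives
\begin{equation}\label{virial}
T\Lambda=\iint_{a,b\in S,\ a<b}\frac{\gamma(a,b)}{(b-a)^2}\,da\,db .
\end{equation}

{\it Step 3: the blocks spread out.} Suppose a block of $n=2^j$ rods of length $l$ spans an interval of length $L$. Apply (\ref{virial}) to the gaps inside it. By (\ref{lower}), $\gamma(a,b)\geq c(b-a)$ whenever $a$ and $b$ lie in different rods of the block. Let $d_{i,s}$ be the length spanned by its rods $i,\dots,i+s$. Each point lies in at most $s+1$ of these spans, so $\sum_id_{i,s}\leq(s+1)L$. The Cauchy-Schwarz inequality gives
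\[
TL\geq c\sum_{s=1}^{n/2}\sum_{i=1}^{n-s}\frac{l^2}{d_{i,s}}\geq c\sum_{s=1}^{n/2}\frac{l^2(n-s)^2}{(s+1)L}\geq c\,j\,\frac{(nl)^2}L .
\]
Thus
\begin{equation}\label{spread}
L\geq c\sqrt j\times(\text{weight of the block}).
\end{equation}
The distance from $O$ to the inner block $j$ is therefore at least
\[
N^{-3/2}+c\sum_{j<i\leq N}i^{-5/2}\geq c\,j^{-3/2},
\]
and the left outer chain is at distance at least $cJ^{-3/2}$. It follows that
\[
\sigma\leq C\sum_{j\geq J}j^{-3/2}+CJ^{-2}J^{3/2}\leq CJ^{-1/2}.
\]
So far the constants do not depend on $J$, and we now fix $J$ so that $\sigma\leq T/2$. Integration over $b$ then gives
\begin{equation}\label{cross}
\iint_{a,b\in S,\ a<0<b}\frac{da\,db}{(b-a)^2}\leq\sigma\leq\frac T2.
\end{equation}

{\it Step 4: the rods $I_n$.} Let $g_n=a_n-b_{n+1}$. By (\ref{cross}), the negative axis supplies at most $T/2$ of the tension of this gap. The rods between $O$ and the gap have total length at most $2q^{n+1}$. Hence (\ref{upper}) gives $T/2\leq\log(1+2q^{n+1}/g_n)$, that is,
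\[
g_n\leq\frac{2q^{n+1}}{e^{T/2}-1}.
\]
Summing the rods and gaps in $[0,a_n]$, we find
\[
a_n\leq\Big(2+\frac4{e^{T/2}-1}\Big)q^{n+1}=q^{n+1/2}.
\]
Together with (\ref{lower}) and $a_n\geq b_{n+1}\geq q^{n+1}$, this proves (\ref{heavy}) for $n<N$.

{\it Step 5: the tail of the inner chain is short.} For $j>J$, apply (\ref{virial}) to the free gaps between the inner block $j-1$ and $O$. By (\ref{cross}), the pairs with $b>0$ contribute at most $T\Lambda/2$. In every other contributing pair, $b$ lies in a rod of an inner block $i\geq j$, and $a$ lies to the left of that rod. Since $\gamma\leq b-a$, a rod of length $l$ contributes at most
\[
\int_0^l\log(1+\mathcal L/s)\,ds\leq l\,[1+\log(1+\mathcal L/l)].
\]
Block $i$ has $2^i$ rods with $l=2^{-i}i^{-3}$, so it contributes at most $Ci^{-2}$. Therefore $\Lambda\leq C/j$.

{\it Step 6: the limit.} By Step 2, each free gap stays in a compact subset of $(0,\infty)$ as $N\to\infty$. Choose a subsequence along which every gap length converges. Steps 4 and 5 show that the tails on both sides of $O$ are uniformly short. Hence the positions of the rods converge, and the limiting rods accumulate at $O$ from both sides.

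By (\ref{upper}), rods of small total length contribute uniformly little to the tension of a fixed gap. So every gap has tension $T$ in the limit. The bounds (\ref{sigma}), (\ref{heavy}), (\ref{spread}) and (\ref{cross}) persist. By (\ref{spread}), the outer block $j$ spans at least $cJ^{-2}/j$. Since $\sum1/j$ diverges, both outer chains are unbounded.
\end{proof}

We define the metric by (\ref{weyl}) and (\ref{Uk}). By Section 2, the gaps are regular parts of the axis and the rods are regular horizons, of total mass $\mathcal L/2$. Lemma \ref{rods}(b) gives $|k-T|\leq|U|\leq\mathcal L/2\rho$. So as $\rho\to\infty$ the metric tends, uniformly in $z$, to
\[
-dt^2+e^{2T}(d\rho^2+dz^2)+\rho^2d\phi^2 .
\]
This is a cone of angle $2\pi e^{-T}=2\pi\beta$, which proves Theorem \ref{main}(a).

\subsection{Bounds on the metric}

\begin{lemma}\label{bounds}
On all of $\Sigma$,
\begin{equation}\label{global}
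U\leq0,\qquad k\leq T,\qquad W\geq e^{-U}\geq1,\qquad e^k\geq e^{T/2}\frac\rho{2r}.
\end{equation}
For small $r$,
\begin{equation}\label{near}
W\geq c\,r^{-1/2},\qquad e^{-2U}\geq c\,r^{-1/2}.
\end{equation}
There is $\delta<1$ such that $W\leq Cr^{-\delta}$ for small $r$ on the plane $z=0$.
\end{lemma}

\begin{proof}
The first three bounds follow from Lemma \ref{rods}(b). For the fourth, split $S$ at $0$. Lemma \ref{rods}(c,d) and (\ref{cross}) give
\[
e^k\geq e^{T/2}\cos(\vartheta/2)\sin(\vartheta/2)=e^{T/2}\rho/2r .
\]

For (\ref{near}), let $n$ be the largest index with $a_n\geq2r$. Split $S$ into $S'$ and $S''$ at the gap just below $I_n$, which has tension $T$. The half-line $[2r,\infty)$ subtends an angle of at most $\pi/6$ at the field point. Lemma \ref{rods} therefore gives
\[
k\geq K_{S'}+K_{S''}\geq U_{S'}-C,\qquad\text{and so}\qquad\log W\geq-2U_{S''}-C .
\]
By (\ref{heavy}), $b_i/a_i\geq q^{-1/2}$, $\sum_{i\leq n}r/a_i\leq C$ and $q^{n+2}<2r$. Using $r_a\leq r+a$, we obtain
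\[
-2U_{S''}\geq\sum_{i\leq n}\log\frac{b_i+r}{a_i+r}\geq\frac{n+1}2\log\frac1q-C\geq\frac12\log\frac1r-C .
\]
Since $U\leq U_{S''}$, both bounds in (\ref{near}) follow.

On the plane $z=0$ we have $r_a\geq\max(r,|a|)$, so (\ref{sigma}) gives
\[
-2U\leq C+\int_{S\cap[r,b_0]}\frac{da}a .
\]
The interval $[r,b_0]$ contains at least $\log r/\log q-C$ of the gaps $(b_{n+1},a_n)$. By (\ref{heavy}), each has $\int da/a\geq\log(1+e^{-T}/4)$. Hence $-2U\leq\delta\log(1/r)+C$ with
\[
\delta=1-\frac{\log(1+e^{-T}/4)}{\log(1/q)}<1 .
\]
Finally, $W\leq e^Te^{-2U}$.
\end{proof}

\subsection{The classical singularity}

The horizons are at infinite optical distance. Indeed, $U\to-\infty$ at a horizon, while $|dU|_{\hat h}=|dV|_h$ stays bounded near it because the horizon is regular. Also $W\geq1$. It follows that a set which is bounded for $\hat h$ and stays away from $O$ has compact closure in $\Sigma$. Similarly, an inextendible geodesic of finite optical length must tend to $O$.

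Let $\hat d$ be the optical distance from a fixed point of a gap. We shall use the axisymmetric cutoffs
\begin{equation}\label{cutoffs}
\eta_\epsilon=\eta(r/\epsilon),\qquad\xi_n=\max(1-\hat d/n,0).
\end{equation}
They satisfy $|\nabla\xi_n|\leq W/n$, and the product $\eta_\epsilon\xi_n$ has compact support in $\Sigma$.

By the last bound of Lemma \ref{bounds}, a radial segment ending at $O$ in the plane $z=0$ has finite optical length. Thus $\hat h$ is incomplete. By the Hopf-Rinow theorem, every point is the start of an inextendible geodesic of finite length, which tends to $O$. It lifts to null geodesics in both time directions, with affine parameter $\int V^2|dt|\leq\int|dt|<\infty$. From any point of the future directed one, light can return to the starting position in bounded time. That geodesic therefore lies in a noncompact causal diamond, and the spacetime is not globally hyperbolic.

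It remains to estimate the curvature. In a static vacuum spacetime, the Kretschmann scalar is $8V^{-2}|{\rm Hess}_hV|^2$. It is at least $8\mathcal E^2$, where $\mathcal E$ is the orthonormal $\phi\phi$ component of $V^{-1}{\rm Hess}_hV$:
\begin{equation}
\mathcal E=e^{2U-2k}\,\nabla U\cdot\nabla(\log\rho-U).
\end{equation}

\begin{lemma}
For $\rho>0$ and $r\leq1$, we have $\nabla U\cdot\nabla(\log\rho-U)\geq c/r^2$.
\end{lemma}

\begin{proof}
Let $s(b)=1$ on $S$ and $s(b)=-1$ elsewhere. Put
\[
X=2\nabla U-\nabla\log\rho=\frac12\int_{\mathbb R}s(b)\frac{x-b}{r_b^3}\,db .
\]
Then $4\nabla U\cdot\nabla(\log\rho-U)=\rho^{-2}-|X|^2$. Choose a unit vector $e$ in the meridian plane with $e\cdot X=|X|$, and let
\[
\lambda(b)=e\cdot(x-b)=\rho e_\rho+(z-b)e_z .
\]
Using the viewing angle as integration variable, one finds $\frac12\int_{\mathbb R}|\lambda|r_b^{-3}db=1/\rho$. Therefore
\begin{equation}\label{mismatch}
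\rho^{-2}-|X|^2\geq\frac1\rho\Big(\frac1\rho-|X|\Big)=\frac1\rho\int_{s\lambda\leq0}\frac{|\lambda|}{r_b^3}\,db .
\end{equation}

Choose $n$ with $q^{n+1}<r\leq q^n$. By (\ref{heavy}), the rod $I_{n+1}$, the next gap and the rod $I_n$ all lie in $[0,Cr]$ and have lengths at least $cr$. On these three intervals $s$ takes the values $+1,-1,+1$, while $\lambda$ changes sign at most once. So $s\lambda\leq0$ throughout one of them. Since $\lambda$ is affine, the integral of $|\lambda|$ over that interval is at least $cr\max_{|b|\leq r}|\lambda|$. This maximum is at least
\[
\max(\rho|e_\rho|,r|e_z|)\geq\rho/\sqrt2 .
\]
As $r_b\leq Cr$ on that interval, the right side of (\ref{mismatch}) is at least $c/r^2$.
\end{proof}

The lemma gives
\[
\mathcal E\geq c\,\frac{e^{-2U}}{(rW)^2},
\]
and this extends to the gaps by continuity. Along a curve of finite optical length tending to $O$, the integral $\int W|dr|$ is finite and $\int|dr|/r$ is not. Hence $\liminf rW=0$ on the curve. By (\ref{near}), $e^{-2U}\to\infty$, so $\mathcal E$ is unbounded. This proves Theorem \ref{main}(b).

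\subsection{Klein-Gordon field}

\begin{lemma}\label{liouville}
If $v\geq0$ is continuous and subharmonic on $\Sigma$, and $\int W^2v^2d^3x<\infty$, then $v=0$.
\end{lemma}

\begin{proof}
For each rod $I$, (\ref{global}) gives
\[
W^2\geq e^{-2U}\geq\exp\int_I\frac{da}{r_a}.
\]
The right side is at least $c/\rho^2$ near an interior point of $I$. It is at least $c/d$ near an endpoint, where $d$ is the distance to that endpoint. Near $O$ we have $W^2\geq c/r$ by (\ref{near}).

Apply Lemma \ref{remove} first to the interiors of the rods, then to their endpoints, and finally to $O$. We obtain $\Delta v\geq0$ on $\mathbb R^3$. Since $W\geq1$, $v$ belongs to $L^2(\mathbb R^3)$. The mean value inequality on large balls forces $v=0$.
\end{proof}

Let $u\in\ker(A^*+1)$. By elliptic regularity $u$ is smooth on $\Sigma$. Each Fourier component $f(\rho,z)e^{im\phi}$ of $u$ is again a square integrable solution. By (\ref{KG}),
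\[
\Delta f=\Big[\frac{m^2e^{2k}}{\rho^2}+W^2(1+M^2e^{2U})\Big]f .
\]
For $m=0$ this holds on all of $\Sigma$, so $|f|$ is subharmonic there. For $m\neq0$, $|f|$ is subharmonic off the axis and vanishes on the gaps, where the mean value inequality is then trivial. In both cases Lemma \ref{liouville} gives $f=0$. By Theorem \ref{crit}, $A$ is essentially self-adjoint.

\subsection{Dirac field}

Since $V\leq1$, the mass term is bounded and it suffices to treat $D$. Let $\Psi$ be a square integrable, hence smooth, solution of $D\Psi=\pm i\Psi$. We may take a single angular component. In the orthonormal frame adapted to $(z,\rho,\phi)$ it has the form
\[
\Psi=(WR)^{-1/2}e^{i\nu\phi}\chi(\rho,z),\qquad\chi=(\chi_1,\chi_2).
\]
Here $\nu\in\mathbb Z+\frac12$, because the frame makes a full turn around the regular axis.

In this subsection, integrals are over the half-plane with measure $d\rho\,dz$. Square integrability means $\int W|\chi|^2<\infty$. Near the gaps, $|\chi|^2=O(\rho)$. In terms of the Pauli matrices the equation is
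\[
(-i\sigma_1\partial_z-i\sigma_2\partial_\rho+p\,\sigma_3)\chi=\pm iW\chi,\qquad p=\frac{\nu W}R=\frac{\nu e^k}\rho .
\]
Its components are
\[
2\partial\chi_2=(\mp W-ip)\chi_1,\qquad2\bar\partial\chi_1=(\mp W+ip)\chi_2 .
\]
Together they imply
\begin{equation}\label{current}
2\bar\partial(\chi_1\bar\chi_2)=(\mp W+ip)|\chi|^2 .
\end{equation}

We use a weighted estimate in the spirit of Agmon \cite{Agmon}. Multiply (\ref{current}) by
\[
\varphi=\min(r,1)^{1/2}\,\eta_\epsilon\,\xi_n
\]
and integrate by parts. There is no boundary term on the gaps. Since $|\chi_1\chi_2|\leq\frac12|\chi|^2$ and $p$ has constant sign, for any $\alpha\in(0,\pi/2)$ we obtain
\begin{equation}\label{agmon}
\int\varphi\,(W\cos\alpha+|p|\sin\alpha)|\chi|^2\leq\frac12\int|\nabla\varphi|\,|\chi|^2 .
\end{equation}
Choose $\sin\alpha=e^{-T/2}$. By (\ref{global}) and $|\nu|\geq\frac12$, we have $|p|\sin\alpha\geq1/(4r)$. This absorbs the term in which $\min(r,1)^{1/2}$ is differentiated, which is at most $\varphi|\chi|^2/(4r)$. What remains is
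\[
\cos\alpha\int\varphi\,W|\chi|^2\leq\frac1{2n}\int W|\chi|^2+C\int_{r\leq2\epsilon}r^{-1/2}|\chi|^2 .
\]
By (\ref{near}), $r^{-1/2}\leq CW$ for small $r$. The right side thus tends to zero as $n\to\infty$ and $\epsilon\to0$. Hence $\chi=0$, and the Dirac Hamiltonian is essentially self-adjoint.

\subsection{Maxwell field}

In this subsection, norms and integrals of forms refer to $\hat h$. The operator $*d$ is real, so it suffices to consider a square integrable solution of $*dF=iF$. Such a form is divergence free and solves an elliptic equation, so it is smooth. Let $Z=\partial_\phi$. We may assume that the Lie derivative of $F$ along $Z$ is $imF$ for an integer $m$. Put $\psi=F(Z)$, so that $|\psi|\leq R|F|$.

Suppose first that $m\neq0$. If a smooth two-form $\omega$ vanishes near $O$, and $\omega$ and $d\omega$ are integrable, then $\int d\omega=0$. This follows by inserting the cutoffs $\xi_n$, as in Gaffney's version of Stokes' theorem \cite{Gaffney}. Taking $\omega=\eta_\epsilon F\wedge\bar F$ gives
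\begin{equation}\label{poynting}
2\int\eta_\epsilon|F|^2=\Big|\int d\eta_\epsilon\wedge F\wedge\bar F\Big| .
\end{equation}
Next take $\omega=\psi\,d\eta_\epsilon\wedge\bar F$. By (\ref{global}),
\[
R|d\eta_\epsilon|=\rho e^{-k}|\nabla\eta_\epsilon|\leq2r|\nabla\eta_\epsilon|\leq C,
\]
so this form is integrable. Cartan's formula gives $d\psi=imF-i\,\iota_Z{*F}$. Hence $d\omega$ equals $-im\,d\eta_\epsilon\wedge F\wedge\bar F$ plus two terms, each bounded by $R|d\eta_\epsilon||F|^2$. Combining this with (\ref{poynting}), we find
\[
|m|\int\eta_\epsilon|F|^2\leq\int R|d\eta_\epsilon||F|^2\leq C\int_{r\leq2\epsilon}|F|^2 .
\]
Letting $\epsilon\to0$ gives $F=0$.

Suppose now that $m=0$. Write $F=F_0+\psi\,d\phi$, where $F_0$ has only $\rho$ and $z$ components. The operator $*d$ exchanges these two types of axisymmetric form. So $iF_0=*d(\psi\,d\phi)$ and $(*d)^2(\psi\,d\phi)=-\psi\,d\phi$. The second equation reads
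\[
\partial_\rho(R^{-1}\psi_\rho)+\partial_z(R^{-1}\psi_z)=W^2R^{-1}\psi .
\]
The function $Y=\log\rho-U$ is harmonic off the axis, and $R^{-1}=\rho e^{-2Y}$. Therefore $f=e^{-Y}\psi$ satisfies
\[
\Delta f=(W^2+|\nabla Y|^2)f,\qquad\int W^2|f|^2d^3x=\|\psi\,d\phi\|^2<\infty .
\]
Near the gaps $\psi=O(\rho^2)$, so $f$ vanishes continuously there. Thus $|f|$ is subharmonic on $\Sigma$, and Lemma \ref{liouville} gives $f=0$. Then $\psi=0$ and $F_0=0$. The Maxwell operator is essentially self-adjoint, and the proof of Theorem \ref{main} is complete.

\subsection{An asymptotically flat example with charge}

If the black holes carry extremal charge, equilibrium is automatic. Consider the Majumdar-Papapetrou solution \cite{HH}
\begin{equation}
ds^2=-H^{-2}dt^2+H^2d{\bf x}^2,\qquad H=1+\sum_{n\geq0}\frac{2^{-3n/4}}{|x-x_n|},
\end{equation}
where $x_n$ is the point $z=2^{-n}$ of the axis. It is asymptotically flat. Classical properties of such infinite superpositions are discussed in Appendix B of \cite{Chrusciel}.

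Keeping one term with $2^{-n}$ comparable to $r$ shows that $H\geq cr^{-1/4}$ near $O$. On the negative axis, summing the series gives $H\leq Cr^{-1/4}$ and $|\nabla H|\geq cr^{-5/4}$ for small $r$. A light ray along that axis reaches $O$ in the finite time $\int H^2dr$. Along it, the invariant
\[
R_{ab}R^{ab}=4|\nabla H|^4H^{-8}\geq cr^{-3}
\]
diverges. So $O$ is a naked curvature singularity.

The Klein-Gordon operator is $A=-H^{-4}\Delta+M^2H^{-2}$, with measure $H^4d^3x$. If $u\in\ker(A^*+1)$, then $|u|$ is subharmonic away from $O$ and the $x_n$. Lemma \ref{remove}, with $W=H^2$, applies first at each $x_n$ and then at $O$. As in Lemma \ref{liouville}, $u=0$. This spacetime is therefore quantum mechanically nonsingular for scalar fields of every mass.

\section{Concluding Remarks}

We have shown that the vacuum Einstein equations in four dimensions admit naked curvature singularities at which scalar, spinor and electromagnetic waves need no boundary condition. The scalar argument rests on the bound $W^2\geq c/r$. This is the same growth that a dilaton produces in the borderline case $a^2=3$ of \cite{HM}. Here it comes from the redshift of the accumulating black holes, which is strong enough to exclude the singular solution $1/r$ but too weak to stop light from reaching $O$. There is no conflict with \cite{BFW}, since the singularity is not of spherical power-law type.

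Our solutions approach the geometry of a cosmic string, which is quantum singular for scalar fields \cite{HKA,PL}. The deficit angle can be arbitrarily small, but it cannot vanish in this construction, because the tension of a gap between rods is always positive. We do not know whether an asymptotically flat vacuum example exists.

For spins $\frac12$ and $1$ we have tested the first-order operators which generate the time evolution. We make no claim about their squares on compactly supported fields. We have also not considered gravitational perturbations, the stability of the equilibrium, or whether such a singularity can form from regular initial data.

\end{document}
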